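\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage{times}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Rn}{\R^n}
\newcommand{\bS}{{\bf S}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\ud}{{\rm d}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\ve}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\Ch}{\mathsf{T}}
\numberwithin{equation}{section}

\begin{document}
\title[Jump of the total curvature]{Jump of the total curvature and defect of equisingularity of definable families}
\author{Claude}
\date{Autonomous unpublished manuscript}

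\begin{abstract}
Let $(T_t)_t$ be a definable family of closed subsets of $\R^n$ and let $|K|(t)$ be the total absolute curvature of $T_t$. For one-parameter families of smooth hypersurfaces in a polynomially bounded o-minimal structure, Dutertre and Grandjean proved that horizontal sphericalness at infinity implies the continuity of $|K|$. We bound the jump of $|K|$ linearly by the defect of sphericalness $\sigma$ and the defect of Whitney's condition $(b)$, allowing singular fibres, any codimension and any number of parameters. For polynomial families of hypersurfaces of degree $d$, the largest possible jump has exact order $d^n\sigma+\min(d^{n-1},d^{2n-2}\sigma)$. The theorem of Dutertre and Grandjean fails in every structure which is not polynomially bounded, and a Dini condition is the optimal substitute. Its converse fails for a polynomial with isolated singularities at infinity, which answers a question of Grandjean.
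\end{abstract}
\maketitle

\section{Introduction}

In complex geometry, regularity conditions on a family can be read on polar invariants. Teissier \cite{Tei} proved this for Whitney's conditions, and Tib\u{a}r \cite{Tib} for $t$-equisingularity at infinity. Over the reals, polar invariants become curvature integrals, and constancy has to be replaced by continuity. In the local case, Comte \cite{Com}, Comte and Merle \cite{CoMe}, and Nguyen and Valette \cite{NgVa} obtained the continuity of the density and of the local Lipschitz-Killing curvatures along Verdier strata, and along Whitney strata in polynomially bounded structures. Trotman and Valette \cite{TrVa} showed that this last restriction is needed.

The global problem goes back to Grandjean. He proved in \cite{Gra1} that the total curvature $K(t)=\int_{T_t}\kappa$ and the total absolute curvature $|K|(t)=\int_{T_t}|\kappa|$ of the levels $T_t$ of a definable function have finitely many discontinuities, and in \cite{Gra2} he related these to bifurcation values. Dutertre and Grandjean then considered families $T_t=\{x\in\Rn: F(x,t)=0\}$, $t\in\R$, where $F$ is $C^2$, has $0$ as a regular value, and is definable in a polynomially bounded structure. Let $N$ be the unit normal of $T_t$, and put
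$$
\sigma(c):=\limsup_{x\in T_t,\ |x|\to\infty,\ t\to c}\frac{|\la N,x\ra|}{|x|},
\qquad
J(c):=\limsup_{t\to c}\big|\,|K|(t)-|K|(c)\,\big| .
$$
The family is \emph{horizontally spherical at infinity} at a regular value $c$ when $\sigma(c)=0$. Their main result \cite[Theorem 8.1]{DG1} states that $\sigma(c)=0$ implies $J(c)=0$, and hence the continuity of $K$. Later, in \cite{DG2}, they treated smooth families of any codimension, with several parameters, in any o-minimal structure. Under the stronger Malgrange-Rabier condition, they obtained the continuity of the signed Lipschitz-Killing densities at infinity, one of which is $K$.

The purpose of this paper is to turn the implication $\sigma(c)=0\Rightarrow J(c)=0$ into a sharp inequality, and to find out which of its hypotheses are needed.

\bigskip
We work with \emph{stratified families} (Definition \ref{def:family}). Their fibres may be singular and of any codimension, and the parameter ranges over an open subset of $\R^s$. Besides $\sigma(c)$, there is then a number $\beta(c)$ which measures the failure of Whitney's condition $(b)$ along $T_c$. It vanishes for smooth families and for Whitney stratifications. The jump of $K$ never exceeds $J(c)$.

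\smallskip\noindent
{\bf Theorem \ref{thm:main}.} \emph{For every stratified family definable in a polynomially bounded structure, there is a constant $C$ such that $J(c)\leq C\max(\sigma(c),\beta(c))$ for all $c$.}

\smallskip
In particular, $|K|$ and $K$ are continuous in any Whitney equisingular family which is spherical at infinity. We also get the H\"older continuity of $|K|$ and, with one parameter, a weakening of sphericalness which is necessary and sufficient for continuity. For polynomials we find the exact order of the jump, for all sizes of the defect. Let
\begin{equation}\label{eq:Phi}
\Phi(d,\delta):=d^n\delta+\min\big(d^{n-1},\,d^{2n-2}\delta\big).
\end{equation}

\smallskip\noindent
{\bf Theorems \ref{thm:poly} and \ref{thm:sharp}.} \emph{There are constants $c_n,C_n>0$, depending only on $n\geq2$, with the following properties. If $F$ is a polynomial of degree at most $d$, then $J(c)\leq C_n\Phi(d,\sigma(c))$ at every regular value $c$. For all $d\geq112n$ and $0<\delta\leq1$, some such family has $\sigma(0)\leq\delta$ and $J(0)\geq c_n\Phi(d,\delta)$.}

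\smallskip
The case $\sigma(c)=0$ is the theorem of \cite{DG1} for polynomials. The case $\sigma(c)=1$ is the B\'ezout bound $O(d^n)$ for the total curvature (see \cite{Ris,Ore}). Between them there are three regimes: the order is $d^{2n-2}\sigma$ up to $\sigma=d^{1-n}$, then $d^{n-1}$ up to $\sigma=d^{-1}$, then $d^n\sigma$.

Polynomial boundedness can be traded for a rate of convergence.

\smallskip\noindent
{\bf Theorem \ref{thm:dini}.} \emph{In any o-minimal structure, $J(c)=0$ when sphericalness and condition $(b)$ hold near $T_c$ with moduli $\omega$ such that $\int\omega(r)\,\ud r/r<\infty$.}

\smallskip
The conditions of Malgrange-Rabier and Verdier imply this hypothesis, so the result of \cite{DG2} on $K$ extends to $|K|$ and to singular fibres. We do not consider the densities of lower order. No slower rate at infinity is sufficient, and the theorem of \cite{DG1} holds in a structure if and only if that structure is polynomially bounded (Proposition \ref{prop:counter}).

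The proof in \cite{DG1} bounds the dimension of the set of all limit normals at infinity by means of Thom stratifications. That set may have interior points when $\sigma(c)>0$, so we argue differently. As in \cite{Gra1,DG1}, we count critical points of linear forms. By Legendre duality, a critical point is the gradient of the critical value with respect to the linear form. A small defect therefore forces the critical value to have a large logarithmic derivative, and this can only happen on a set of small measure.

\medskip
Sections \ref{section:misc} and \ref{section:regularity} fix the setting and compare the regularity conditions. Section \ref{section:curvature} explains how curvature is lost. The main result is proved in Section \ref{section:main}, and Section \ref{section:dini} deals with arbitrary structures. Sections \ref{section:poly} and \ref{section:sharp} are devoted to polynomial families. Section \ref{section:functions} gives two examples of polynomial functions, the first of which answers a question of \cite{Gra2}.

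\section{Miscellaneous material}\label{section:misc}

Throughout, $n\geq2$, the unit sphere of $\Rn$ is $\bS^{n-1}$, and a supremum or upper limit over an empty set is $0$. We fix an o-minimal structure $\cM$ expanding the real field. We freely use definable choice, $C^1$ cell decomposition, the monotonicity theorem, and the uniform bound on the number of connected components in a definable family \cite{vdD,vdDM}. By monotonicity, bounded definable arcs have finite length.

If $\cM$ is polynomially bounded, a definable function which tends to $0$ as $r\to0^+$ is $O(r^\alpha)$ for some $\alpha>0$. Otherwise the exponential function is definable \cite{Mil}.

Let $X,Y$ be disjoint submanifolds of a Euclidean space and let $a\in Y$. Consider sequences $p_k\in X$ and $q_k\in Y$ tending to $a$, such that $T_{p_k}X$ tends to $L$ and the line $\R(p_k-q_k)$ tends to $\ell$. Whitney's condition $(a)$ requires $T_aY\subset L$, and his condition $(b)$ requires $\ell\subset L$. Verdier's condition $(w)$ requires
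$$
{\rm dist}(\xi,T_pX)\leq C\,|p-q|\,|\xi|
$$
for $p\in X$ and $q\in Y$ near $a$, and $\xi\in T_qY$.

\begin{definition}\label{def:family}
Let $\Omega\subset\R^s$ be open and definable. A \emph{stratified family} is a closed subset $M$ of $\Rn\times\Omega$, partitioned into finitely many definable $C^2$ submanifolds, the strata, such that the projection to $\Omega$ is a submersion on each stratum and each pair of strata satisfies condition $(a)$. The family is \emph{smooth} if there is only one stratum.
\end{definition}

We write $T_t:=\{x:(x,t)\in M\}$, and $X_t:=\{x:(x,t)\in X\}$ for a stratum $X$. For $x\in X_t$, let $N_t(x)$ be the set of unit vectors of $\Rn$ normal to $X_t$ at $x$. In the setting of \cite{DG1} there are finitely many critical values, so we get a smooth family over an interval around each regular value.

Suppose that $(x_k,t_k)\in X$ tends to $(y,c)\in Y$, where possibly $X=Y$, and that $T_{(x_k,t_k)}X$ tends to $L$. Then $L$ contains $T_{(y,c)}Y$, so it is transverse to $\Rn\times0$. Therefore
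\begin{equation}\label{eq:a}
\lim_k T_{x_k}X_{t_k}=L\cap(\Rn\times0)\supset T_yY_c .
\end{equation}

\section{Regularity conditions for stratified families}\label{section:regularity}

Fix a stratified family and $c\in\Omega$. For an open neighbourhood $U$ of $c$, let
$$
\omega_U^\infty(r):=\sup\left\{\frac{|\la v,x\ra|}{|x|}\ :\ t\in U,\ x\in T_t,\ v\in N_t(x),\ |x|\geq r\right\}.
$$
For a stratum $Y$ and an open subset $V$ of $\Rn\times\Omega$, let $\omega_V^Y(r)$ be the supremum of
$$
\frac{|\la v,x-y\ra|}{|x-y|}
$$
over all $(x,t)\in V\cap M\setminus Y$, $(y,t)\in V\cap Y$ and $v\in N_t(x)$ such that $|x-y|\leq r$.

\begin{definition}\label{def:defects}
(i) The \emph{defect of sphericalness} at $c$ is $\sigma(c):=\inf_{U,r}\omega_U^\infty(r)$.

(ii) The \emph{Whitney defect} $\beta(c)$ is the supremum, over all strata $Y$ and all $y\in Y_c$, of $\inf_{V\ni(y,c),\,r>0}\omega_V^Y(r)$.

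(iii) The family is \emph{Dini regular} at $c$ if $\int_1^\infty\omega^\infty_U(r)\,\ud r/r<\infty$ for some $U$, and if each point $(y,c)$ of each stratum $Y$ lies in some $V$ with $\int_0^1\omega_V^Y(r)\,\ud r/r<\infty$.
\end{definition}

For a smooth family of hypersurfaces, $\sigma(c)=0$ is the horizontal sphericalness of \cite{DG1}. Recall that the \emph{Malgrange-Rabier condition} at $c$ asks for $A>0$ such that, on each stratum $X$, for $|x|$ large and $t$ near $c$,
$$
|x|\cdot|{\rm pr}(0,\nu)|\geq A|\nu|\quad\mbox{for all }\nu\in\R^s,
$$
where ${\rm pr}$ is the orthogonal projection onto $T_{(x,t)}X$.

\begin{proposition}\label{prop:compare}
(i) If condition $(b)$ holds along $T_c\times\{c\}$, then $\beta(c)=0$.

(ii) If condition $(w)$ holds along $T_c\times\{c\}$ and the Malgrange-Rabier condition holds at $c$, then the family is Dini regular at $c$.
\end{proposition}

\begin{proof}
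(i) The secants occurring in $\beta(c)$ are horizontal. By $(b)$ and \eqref{eq:a}, their limits lie in $\lim T_{x_k}X_{t_k}$, so they are orthogonal to the limits of normal vectors.

(ii) We treat both integrals at once. For the first one, $r\to\infty$ and we put $y=0$. For the second one, $r\to0$. Take for $U$ or $V$ a small ball, and let $\widetilde\omega(r)$ be the corresponding supremum restricted to $|x-y|=r$. We may assume that $\widetilde\omega$ is ultimately positive.

Choose definable arcs $x,y,t,v$ of the variable $r$, with $x-y=ru$, $|u|=1$ and $|\la v,u\ra|\geq\widetilde\omega/2$. Ultimately they are $C^1$ and $(x,t)$ stays in one stratum $X$. Since $v$ is normal to $X_t$, there is $\nu\in\R^s$ such that $(v,\nu)$ is normal to $X$. Thus
$$
0=\la(v,\nu),(x',t')\ra=\la v,u\ra+r\la v,u'\ra+\la(v,\nu),(y',t')\ra .
$$
We claim that the last term is $O(r|(y',t')|)$. At infinity this follows from $A|\nu|\leq r|{\rm pr}(0,\nu)|=r|{\rm pr}(v,0)|\leq r$. Near $Y$ it follows from $(w)$ once we know that $\nu$ is bounded. To see this, lift $\nu$ to a vector $\xi\in T_{(y,t)}Y$ with $|\xi|=O(|\nu|)$. Condition $(w)$ gives $|\nu|^2\leq|\xi|+Cr|\xi|(1+|\nu|)$, so $\nu$ is bounded as $r\to0$.

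Hence $\widetilde\omega(r)/r=O(|u'|+|(y',t')|)$. This is integrable, because $u,y,t$ are bounded definable arcs. Being ultimately monotone, $\widetilde\omega$ tends monotonically to $0$. So it ultimately coincides with $\omega_U^\infty$, respectively $\omega_V^Y$.
\end{proof}

\section{Curvature and absolute curvature of the fibres}\label{section:curvature}

Let $v\in\bS^{n-1}$. We call $x\in T_t$ a \emph{critical point of $v$} if $v\in N_t(x)$, and we let $\mu_t(v)$ be the number of these points. We call $v$ \emph{generic for $t$} if $\la v,-\ra$ is a Morse function on each $X_t$. This means that $v$ is a regular value of the Gauss maps of the unit normal bundles of the $X_t$. These are $C^1$ maps between manifolds of dimension $n-1$, so almost every $v$ is generic for $t$. For such $v$ the critical set is discrete and definable, hence finite. We fix an integer $p$ such that $\mu_t(v)\leq p$ whenever $\mu_t(v)$ is finite.

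Following Chern and Lashof \cite{ChLa}, the \emph{total absolute curvature} of $T_t$ is
$$
|K|(t):=\frac12\sum_X\int_{X_t}\int_{N_t(x)}|\det{\rm II}_{x,v}|\,\ud v\,\ud x=\frac12\int_{\bS^{n-1}}\mu_t(v)\,\ud v ,
$$
where ${\rm II}_{x,v}$ is the second fundamental form in the direction $v$. For a hypersurface this is $\int_{T_t}|\kappa|$. The \emph{total curvature} $K(t)$ is obtained by counting the critical points with signs. For a cooriented family of hypersurfaces we use the sign of $\kappa$, which gives $\int_{T_t}\kappa$. Otherwise we use the sign of $\det{\rm II}_{x,v}$.

Let $v$ be generic for $c$ and let $y\in Y_c$ be a critical point of $v$. By the implicit function theorem, for $t$ near $c$ there is exactly one critical point $y(t)\in Y_t$ near $y$. It tends to $y$ and has the same sign. We call these $\mu_c(v)$ points \emph{persistent}.

\begin{lemma}\label{lem:lsc}
We have
$$
J(c)=\limsup_{t\to c}|K|(t)-|K|(c)=\frac12\limsup_{t\to c}\|\mu_t-\mu_c\|_{L^1},
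$$
and $\limsup_{t\to c}|K(t)-K(c)|\leq J(c)$.
\end{lemma}

\begin{proof}
Let $t_k\to c$. Almost every $v$ is generic for $c$ and for all the $t_k$. For such $v$ and large $k$ we have $\mu_{t_k}(v)\geq\mu_c(v)$, and the signed counts differ by at most $\mu_{t_k}(v)-\mu_c(v)$. All the counts are bounded by $p$, so dominated convergence gives both assertions.
\end{proof}

\begin{lemma}\label{lem:dichotomy}
Let $v$ be generic for $c$, let $t_k\to c$, and let $x_k\in T_{t_k}$ be critical points of $v$ which are not persistent. Along a subsequence, one of the following holds:

(1) $|x_k|\to\infty$;

(2) there are a stratum $Y$ and critical points $y_k\in Y_{t_k}$ of $v$, such that $x_k\notin Y_{t_k}$ and the sequences $x_k$ and $y_k$ tend to the same point of $Y_c$.
\end{lemma}

\begin{proof}
Suppose that $(x_k)$ is bounded. Since $M$ is closed, we may assume that $(x_k,t_k)$ stays in a stratum $X$ and tends to a point $(y,c)$ of a stratum $Y$. By \eqref{eq:a}, $y$ is a critical point of $v$. Put $y_k:=y(t_k)$. If $X=Y$, uniqueness gives $x_k=y_k$ for large $k$, which is excluded.
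\end{proof}

Let $D_t:=\{v:\mu_t(v)>\mu_c(v)\}$. We say that a family $(B_t)_t$ of measurable subsets of $\bS^{n-1}$ \emph{captures the loss at $c$} if, for almost every $v$, we have $v\notin D_t\setminus B_t$ for all $t$ close enough to $c$. In that case $\vol(D_t\setminus B_t)\to0$ by dominated convergence, and so
\begin{equation}\label{eq:capture}
J(c)\leq\frac p2\,\limsup_{t\to c}\vol(B_t).
\end{equation}

\section{Main result}\label{section:main}

\begin{theorem}\label{thm:main}
Assume that $\cM$ is polynomially bounded. For every stratified family there is a constant $C$ such that
$$
J(c)\leq C\max(\sigma(c),\beta(c))\quad\mbox{for all }c\in\Omega .
$$
In particular, if $\sigma(c)=0$ and condition $(b)$ holds along $T_c\times\{c\}$, then $|K|$ and $K$ are continuous at $c$.
\end{theorem}

For $\delta\geq0$ and an interval $I\subset\,]0,\infty[$, let $A_t(\delta,I)$ be the set of $v\in\bS^{n-1}$ for which there are two points $x,y$, each of them either the origin or a critical point of $v$ on $T_t$, such that
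$$
|x-y|\in I\quad\mbox{and}\quad|\la v,x-y\ra|\leq\delta\,|x-y| .
$$
We write $A_t(\delta)$ when $I=\,]0,\infty[$. The theorem rests on the following estimate.

\begin{lemma}\label{lem:key}
There is a constant $C$, independent of $t$, $\delta$ and $r$, such that:

(i) $\vol A_t(\delta,[r,2r])\leq C\delta$, for any structure $\cM$;

(ii) $\vol A_t(\delta)\leq C\delta$, if $\cM$ is polynomially bounded.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\delta>\max(\sigma(c),\beta(c))$. Let $v$ be generic for $c$, and suppose that $v\in D_{t_k}\setminus A_{t_k}(\delta)$ for some sequence $t_k\to c$. Then $T_{t_k}$ carries a critical point $x_k$ which is not persistent, and Lemma \ref{lem:dichotomy} applies. For large $k$, the pair $(x_k,0)$ in case (1), or the pair $(x_k,y_k)$ in case (2), shows that $v\in A_{t_k}(\delta)$. This is a contradiction. So $(A_t(\delta))_t$ captures the loss, and we conclude by \eqref{eq:capture} and Lemma \ref{lem:key}(ii).
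\end{proof}

Polynomial boundedness enters through a statement in one variable.

\begin{lemma}\label{lem:one-variable}
Assume that $\cM$ is polynomially bounded. Let $(g_b)_b$ be a definable family of functions on subsets of $\R$. For $\delta>0$, let $Z(b,\delta)$ be the set of points near which $g_b$ is defined and $C^1$, and at which $0<|g_b|\leq\delta|g_b'|$. Then $Z(b,\delta)$ has length at most $C\delta$, with $C$ independent of $b$ and $\delta$.
\end{lemma}

\begin{proof}
The number of components of $Z(b,\delta)$ is bounded. So it suffices to find $L$ such that no $Z(b,\delta)$ contains an interval $[z,z+L\delta]$. Suppose that such intervals exist for every $L>0$. Let $\psi(L)$ be the infimum, over all the corresponding triples $(b,\delta,z)$, of
$$
\max\left(\left|\frac{g_b(z+L\delta)}{g_b(z)}\right|,\left|\frac{g_b(z)}{g_b(z+L\delta)}\right|\right).
$$
The function $\psi$ is definable. On each such interval $g_b'/g_b$ is continuous and has modulus at least $1/\delta$. Hence $\psi(L)\geq e^L$, which contradicts polynomial boundedness.
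\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:key}]
We may assume $\delta>0$. Let $A$ be the set under consideration and let $\widehat A:=\{\lambda v:0<\lambda<1,\ v\in A\}$. It is enough to bound the volume of $\widehat A$. For $w\in\widehat A$, choose points $x(w),y(w)$ showing that $w/|w|\in A$, definably in $w$ and in the parameters $t,\delta,r$. Put
$$
g(w):=\la w,x(w)-y(w)\ra .
$$
Fix the parameters. Almost every point of $\widehat A$ has a neighbourhood in $\Rn$, contained in $\widehat A$, on which each of the maps $x,y$ is $C^1$ and either vanishes identically or consists of critical points lying in a single $X_t$. There we have $\la w,\ud x\ra=\la w,\ud y\ra=0$. Consequently
$$
\nabla g=x-y\neq0\quad\mbox{and}\quad|g|\leq\delta|\nabla g| .
$$
At each such point, $|\partial_ig|\geq|\nabla g|/\sqrt n$ for some $i$. By Fubini's theorem, it suffices to bound the length of the set of these points on each line parallel to the $i$-th axis. The restrictions of $g$ to such lines form a definable family.

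In case (ii) we have $|g|\leq\sqrt n\,\delta|\partial_ig|$ and $\partial_ig\neq0$. Zeros of $g$ with $\partial_ig\neq0$ are isolated on the line, so Lemma \ref{lem:one-variable} gives the result.

In case (i) we have $|g|\leq2r\delta$ and $|\partial_ig|\geq r/\sqrt n$. The points of the line near which the restriction of $g$ is $C^1$, and at which these inequalities hold, form a bounded number of intervals. On each of them $g$ is monotone, so each has length at most $4\sqrt n\,\delta$.
\end{proof}

With one parameter, it is enough to test sphericalness along generic polar curves, and this weaker condition is also necessary. The link between polar curves and discontinuities of $|K|$ is due to Grandjean \cite{Gra1,Gra2}.

\begin{corollary}\label{cor:iff}
Assume that $\cM$ is polynomially bounded, $s=1$ and $\beta(c)=0$. Then $|K|$ is continuous at $c$ if and only if almost every $v$ has the following property: $\la v,x_k\ra/|x_k|\to0$ whenever $x_k\in T_{t_k}$ are critical points of $v$ with $t_k\to c$ and $|x_k|\to\infty$.
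\end{corollary}

\begin{proof}
If the property holds, the proof of Theorem \ref{thm:main} works for every $\delta>0$. Conversely, suppose that $J(c)=0$. For each $v$, the definable function $t\mapsto\mu_t(v)\in\{0,\dots,p,\infty\}$ is constant on a small interval on each side of $c$. By Lemma \ref{lem:lsc}, both constants equal $\mu_c(v)$ for almost every $v$. For such generic $v$ and $t$ near $c$, all critical points are persistent, so none of them tends to infinity.
\end{proof}

\begin{corollary}\label{cor:holder}
Assume that $\cM$ is polynomially bounded, and that $\sigma=\beta=0$ on a compact definable set $Q\subset\Omega$. There are $C,\alpha>0$ such that
$$
\big|\,|K|(t)-|K|(c)\,\big|\leq C|t-c|^\alpha\quad\mbox{for all }c\in Q,\ t\in\Omega .
$$
\end{corollary}

\begin{proof}
Let $E(c,t):=\{\lambda v:0<\lambda<1,\ \mu_t(v)\neq\mu_c(v)\}$. Let $\rho(r)$ be the supremum of the $\ve$ such that some $E(c,t)$, with $c\in Q$ and $|t-c|\leq r$, contains a translate of $[-\ve,\ve]^n$. The map $t\mapsto\mu_t\in L^1$ is continuous at each point of the compact set $Q$, so $\rho(r)\to0$ as $r\to0$. Since $\rho$ is definable, $\rho(r)=O(r^\alpha)$ for some $\alpha>0$.

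Let $\ve>\rho(|t-c|)$. Put $E_0:=E(c,t)$ and $E_i:=\{w:w+[-\ve,\ve]e_i\subset E_{i-1}\}$, where $e_1,\dots,e_n$ is the standard basis. Then $E_n$ is empty. A line parallel to $e_i$ meets $E_{i-1}$ in a uniformly bounded number of intervals, so $\vol(E_{i-1}\setminus E_i)=O(\ve)$. Hence $\vol E(c,t)=O(|t-c|^\alpha)$, and the result follows.
\end{proof}

\section{Arbitrary o-minimal structures}\label{section:dini}

\begin{theorem}\label{thm:dini}
In any o-minimal structure, if a stratified family is Dini regular at $c$, then $|K|$ and $K$ are continuous at $c$.
\end{theorem}

\begin{proof}
Let $\omega_0:=\omega_U^\infty$ be as in Definition \ref{def:defects}(iii). Cover each $Y_c\times\{c\}$ by countably many open sets $V$ as in that definition, and call $\omega_1,\omega_2,\dots$ all the resulting moduli. Since the moduli are monotone, the series $\sum_j\omega_0(2^j)$ and $\sum_j\omega_i(2^{-j})$ converge. Let $\ve>0$. By Lemma \ref{lem:key}(i), there are integers $j_0,j_1,\dots$ such that
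$$
B_t:=\bigcup_{j\geq j_0}A_t\big(\omega_0(2^j),[2^j,2^{j+1}]\big)\ \cup\ \bigcup_{i\geq1}\bigcup_{j\geq j_i}A_t\big(\omega_i(2^{-j}),[2^{-j-1},2^{-j}]\big)
$$
has volume at most $\ve$ for all $t$. In both cases of Lemma \ref{lem:dichotomy}, we have $v\in B_{t_k}$ for large $k$. So $(B_t)_t$ captures the loss, and $J(c)\leq p\ve/2$.
\end{proof}

The next result shows that this is optimal at infinity, even for the levels of a function of two variables. Point (i) is a counterpart at infinity of the local phenomenon found in \cite{TrVa}.

\begin{proposition}\label{prop:counter}
(i) If $\cM$ is not polynomially bounded, there is a definable $C^2$ submersion $\R^2\to\R$ whose levels satisfy $\sigma(c)=0$ for all $c$, while $K$ and $|K|$ are discontinuous at $0$.

(ii) Let $\omega$ be a positive, continuous, non-increasing definable function on $[1,\infty[$ with $\int_1^\infty\omega(r)\,\ud r/r=\infty$. In an o-minimal expansion of $\cM$ there is such a submersion which moreover satisfies $\omega^\infty_{]-1,1[}(r)\leq\omega(r)$ for large $r$.
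\end{proposition}

\begin{proof}
In case (i), let $\Lambda(x):=\log x$, which is definable by \cite{Mil}. In case (ii), let $\Lambda(x):=1+\int_1^x\omega(r^2)\,\ud r/r$, which is definable in the Pfaffian closure of $\cM$, an o-minimal structure by \cite{Spe}. In both cases $\Lambda$ increases to infinity and $x\Lambda'$ is bounded.

Using a semi-algebraic $C^2$ cut-off, take a positive, even, definable $C^2$ function $\phi$ equal to $x\Lambda(x)$ for large $x$. The levels of $y/\phi(x)$ are the graphs $y=t\phi(x)$. The level $T_0$ is a line. For $t\neq0$ the slope runs from one infinity to the other, so $K(t)=\pm\pi$ and $|K|(t)\geq\pi$.

For large $x$ we have $\phi'\geq\Lambda$, and so
$$
\frac{|\la N,(x,y)\ra|}{|(x,y)|}=\frac{|t|\,x^2\Lambda'}{\sqrt{1+t^2\phi'^2}\sqrt{x^2+t^2\phi^2}}\leq\frac{|t|\,x\Lambda'}{1+t^2\Lambda^2}\leq\frac{x\Lambda'}{2\Lambda}.
$$
This tends to $0$, so $\sigma\equiv0$. In case (ii) it is at most $\omega(x^2)$, and $|(x,y)|\leq x^2$ for $|t|\leq1$ and large $|x|$.
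\end{proof}

\section{The special case of polynomial families}\label{section:poly}

A \emph{polynomial family} is a family $T_t=\{F(\cdot,t)=0\}$, where $F$ is a real polynomial on $\Rn\times\R$ with $0$ as a regular value. Its regular values are those of the projection $F^{-1}(0)\to\R$. From now on $c_n$ and $C_n$ denote positive constants depending only on $n$, and $\Phi$ is given by \eqref{eq:Phi}.

\begin{theorem}\label{thm:poly}
If $F$ has degree at most $d$ in $x$, then $J(c)\leq C_n\Phi(d,\sigma(c))$ at every regular value $c$.
\end{theorem}

This follows from an inequality for a single hypersurface.

\begin{proposition}\label{prop:poly}
Let $P$ be a real polynomial of degree at most $d$ on $\Rn$, with $0$ as a regular value. Let $T:=P^{-1}(0)$, and for $\delta>0$ let $T(\delta):=\{x\in T:|\la N,x\ra|\leq\delta|x|\}$. Then
$$
\int_{T(\delta)}|\kappa|\leq C_n\Phi(d,\delta).
$$
\end{proposition}

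\begin{proof}[Proof of Theorem \ref{thm:poly}]
Let $\delta>\sigma(c)$ and let $v$ be generic for $c$. Case (2) of Lemma \ref{lem:dichotomy} cannot occur, since there is one stratum. So for $t$ near $c$, every critical point of $v$ is persistent or lies in $T_t(\delta)$. By dominated convergence, $J(c)\leq\limsup_{t\to c}\int_{T_t(\delta)}|\kappa|$. Apply Proposition \ref{prop:poly} and let $\delta$ decrease to $\sigma(c)$.
\end{proof}

To prove the proposition we need an effective form of Lemma \ref{lem:one-variable} for algebraic functions. For rational functions, such estimates go back to Boole and Loomis \cite{Loo}. The second step below is the classical proof of Kolmogorov's weak type inequality by harmonic functions (see \cite{Koo}).

\begin{lemma}\label{lem:boole}
Let $\rho\not\equiv0$ and $\tau$ be meromorphic functions, of degrees $a\geq0$ and $b\geq1$, on a compact connected Riemann surface. For every $\lambda>0$,
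$$
\int_\R\#\left\{q\in\tau^{-1}(z):\left|\re\frac{\ud\rho}{\rho\,\ud\tau}(q)\right|>\lambda\right\}\ud z\leq\frac{8\pi ab}{\lambda}.
$$
\end{lemma}

\begin{proof}
\emph{Step 1.} Outside a finite subset of $\C$, the multivalued function $\rho\circ\tau^{-1}$ has $b$ local branches $\rho_i$, holomorphic and without zeros. Let $\ell_1\geq\dots\geq\ell_b$ be the numbers $\log|\rho_i|$ in decreasing order. Let $Q(z):=\prod(z-\tau(q))$, the product being over the poles $q$ of $\rho$ with $\tau(q)\neq\infty$, repeated according to their orders. For $0\leq k\leq b$, put
$$
u_k:=\log|Q|+\ell_1+\dots+\ell_k .
$$
Outside the finite set, $u_k$ is locally a maximum of finitely many harmonic functions. It is bounded above by $\log|Q|+\sum_i\log^+|\rho_i|$. A pole of order $e$ contributes $-e\log|z-z_0|+O(1)$ to the last sum if it lies over $z_0\in\C$, and $e\log|z|+O(1)$ if it lies over $\infty$. Hence $u_k\leq a\log^+|z|+O(1)$ everywhere, and $u_k$ extends to a subharmonic function on $\C$. By the Riesz-Hadamard representation \cite[Chapter 4]{HaKe},
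$$
u_k(z)={\rm const}+\int\big(\log|z-\zeta|-\log^+|\zeta|\big)\,\ud m(\zeta)
$$
for a positive measure $m$ of mass $\|m\|\leq a$.

On the real line, outside a countable closed set, the order of the real analytic functions $\log|\rho_i|$ is locally constant. There the restrictions of $u_k$ and $\ell_k$ are analytic, and the derivatives $\ell_k'$ are a permutation of the numbers $\re(\rho_i'/\rho_i)$.

\smallskip
\emph{Step 2.} Reflect the part of $m$ lying in the upper half-plane to the lower one, and keep the name $m$. The potential is unchanged on $\R$. In the upper half-plane it becomes the Poisson integral of $u_k|_\R$, since each kernel is the Poisson integral of its boundary values. Its horizontal derivative is $\re G$, where $G(z):=\int\ud m(\zeta)/(z-\zeta)$. So $\re G(z+i\eta)\to u_k'(z)$ as $\eta\to0^+$, for almost every real $z$.

In the upper half-plane we have $\re(iG)\geq0$. Therefore
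$$
H:=\re\frac{iG}{iG+\lambda}
$$
is harmonic with values in $[0,1]$, and $H\geq1/2$ wherever $|G|\geq\lambda$. Moreover $yH(iy)\to\|m\|/\lambda$ as $y\to+\infty$. The Poisson formula in $\{\im z>\eta\}$ then gives $\int_\R H(z+i\eta)\,\ud z=\pi\|m\|/\lambda$. By Fatou's lemma, $\{z\in\R:|u_k'(z)|>\lambda\}$ has length at most $2\pi a/\lambda$.

Since $\ell_k=u_k-u_{k-1}$, the set $\{|\ell_k'|>\lambda\}$ has length at most $8\pi a/\lambda$. Summing over $k=1,\dots,b$ ends the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:poly}]
By B\'ezout's theorem, a generic $v$ has at most $d^n$ critical points on $T$. So we may assume that $\delta$ is smaller than a constant depending on $n$.

\smallskip
\emph{Step 1: reduction to a polar curve.} Let $E$ be the set of non-zero points of $T(\delta)$ at which $\kappa\neq0$. Then
$$
2\int_{T(\delta)}|\kappa|=\int_{\bS^{n-1}}\#\{x\in E:N(x)=\pm v\}\,\ud v .
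$$
If $x$ is counted here, its projection on $v^\perp$ has length at least $|x|/2$. So there is $\gamma>0$, depending only on $n$, such that $|\la w,x\ra|>\gamma|x|$ for at least half of the unit vectors $w\in v^\perp$. For such $w$, the projection $x_\Pi$ of $x$ on the plane $\Pi$ spanned by $v,w$ satisfies $|x_\Pi|>\gamma|x|$.

Put $\ve:=\delta/\gamma$; we may assume $\ve\leq1/8$. For a linear $2$-plane $\Pi$, let
$$
\Gamma:=\{x\in T:\ \kappa\neq0,\ N\in\Pi,\ |\la N,x\ra|<\ve|x_\Pi|\}.
$$
This is a smooth curve, as $N$ is a local diffeomorphism where $\kappa\neq0$. Let $\vp$ and $\theta$ be the polar angles of $N$ and $x_\Pi$ in $\Pi$. For a uniformly distributed orthonormal pair $(v,w)$, the vector $v$ is, given $\Pi$, uniformly distributed on the unit circle of $\Pi$. Averaging over $(v,w)$ therefore yields
$$
\int_{T(\delta)}|\kappa|\leq C_n\sup_\Pi\int_\Gamma|\ud\vp|\leq C_n\sup_\Pi\left(\int_\Gamma|\ud(\vp-\theta)|+\int_\Gamma|\ud\theta|\right).
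$$
Take $\Pi$ to be the $(x_1,x_2)$-plane and write $P_j:=\partial P/\partial x_j$. Then $\Gamma$ is open in the real solution set of
\begin{equation}\label{eq:polar}
P=P_3=\dots=P_n=0 .
\end{equation}
These $n-1$ equations have independent differentials along $\Gamma$, because $\kappa\neq0$.

\smallskip
\emph{Step 2: the angle $\vp-\theta$.} On $\Gamma$ we have $|\cos(\vp-\theta)|<\ve$. So the function
$$
h:=\cot(\vp-\theta)=\frac{x_1P_1+x_2P_2}{x_1P_2-x_2P_1}
$$
satisfies $|h|\leq2\ve$ and $|\ud(\vp-\theta)|\leq|\ud h|$. The points of a level of $h$ at which $\ud h\neq0$ are non-degenerate solutions of $n$ equations of degree at most $d$. There are at most $d^n$ of them, whence
$$
\int_\Gamma|\ud(\vp-\theta)|\leq4\ve d^n .
$$

\emph{Step 3: the angle $\theta$.} By symmetry it suffices to treat $\Gamma':=\Gamma\cap\{|x_2|\leq|x_1|\}$. There $\tau:=x_2/x_1$ lies in $[-1,1]$ and $|\ud\theta|\leq|\ud\tau|$. The levels of $\tau$ are given by linear equations, so B\'ezout's theorem gives
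$$
\int_{\Gamma'}|\ud\tau|\leq2d^{n-1}.
$$
Along $\Gamma'$ we have $N_1\ud x_1+N_2\ud x_2=0$, that is,
$$
(N_1+\tau N_2)\,\ud x_1+N_2x_1\,\ud\tau=0 .
$$
Here $|N_1+\tau N_2|=|\la N,x\ra|/|x_1|<2\ve\leq1/4$, which forces $|N_2|\geq1/2$. So wherever $\ud\tau\neq0$, the real number $\ud x_1/(x_1\ud\tau)$ has modulus greater than $1/(4\ve)$.

Let $Z_j$ be the one-dimensional irreducible components of the complex solution set of \eqref{eq:polar}. Their union contains $\Gamma$ in its smooth part, and their degrees satisfy $\sum m_j\leq d^{n-1}$ by the refined B\'ezout theorem \cite[Section 12.3]{Ful}. Only the components on which $x_1\not\equiv0$ and $\tau$ is not constant contribute to the integral. On the compact normalization of such a $Z_j$, the functions $\rho=x_1$ and $\tau$ have degree at most $m_j$. Lemma \ref{lem:boole} gives
$$
\int_{\Gamma'}|\ud\tau|\leq32\pi\ve\sum_jm_j^2\leq32\pi\ve\,d^{2n-2}.
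$$
The three estimates together prove the proposition.
\end{proof}

\section{Sharpness of the bound}\label{section:sharp}

\begin{theorem}\label{thm:sharp}
For $d\geq112n$ and $0<\delta\leq1$, there is a polynomial family of total degree at most $d$, having $0$ as a regular value, such that $\sigma(0)\leq\delta$ and $J(0)\geq c_n\Phi(d,\delta)$.
\end{theorem}

Each of the two terms of $\Phi$ has its own construction. Let $k\geq7$ be odd. In both lemmas below, $0$ is a regular value of the family and $T_0$ is not empty.

\begin{lemma}\label{lem:spiral}
For $0<\lambda\leq1$ there is a polynomial family of degree at most $16nk$ with $\sigma(0)\leq9\lambda(2/k)^{n-1}$ and $J(0)\geq c_n\lambda k^{n-1}$.
\end{lemma}

\begin{lemma}\label{lem:beads}
For $0<\eta\leq1/6$ there is a polynomial family of degree at most $10k$ with $\sigma(0)\leq4\eta$ and $J(0)\geq c_n\eta k^n$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
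Let $k$ be the largest odd integer with $16nk\leq d$. Take $\lambda=\min(1,\delta(k/2)^{n-1}/9)$ and $\eta=\delta/6$, and keep the family with the larger jump.
\end{proof}

We use the following consequence of persistence and Fatou's lemma. Suppose that each $v$ in an open set $O\subset\bS^{n-1}$ has, for small $t>0$, at least $m$ critical points on $T_t$ which tend to infinity as $t\to0^+$. Then
\begin{equation}\label{eq:lower}
J(0)\geq\tfrac12\,m\vol(O).
\end{equation}

\begin{proof}[Proof of Lemma \ref{lem:spiral}]
The fibre will be a tube around a curve which is everywhere nearly radial, although its direction oscillates $k^{n-1}$ times.

\smallskip
\emph{Step 1: an oscillating function.} For $A\geq2$, put $q:=4A$ and
$$
R(y):=1+A\sum_{j=1}^k\frac{q^{2j}y^2}{q^{4j}+y^4}.
$$
Each fraction $f$ in this sum satisfies $|yf'|\leq2f$. The $j$-th fraction is at most $1/2$, with equality at $y=q^j$, and it is at most $q^{-2|\log_q|y|-j|}$. It follows that
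$$
1\leq R\leq1+A,\qquad|yR'|\leq2R\quad\mbox{on }\R,
$$
$$
R(q^{j+1/2})\leq2\quad(0\leq j\leq k),\qquad R(q^j)\geq A/2\quad(1\leq j\leq k).
$$
All these marked points lie in $[2,B]$, where $B:=q^{k+1/2}$.

Let $R_i$ and $B_i$ correspond to $A_1:=2\cdot4^k$ and $A_{i+1}:=2B_i^k$. Put $g_i:=R_i^{1/k}$ and $g:=g_1\circ\dots\circ g_{n-1}$. Note that $1\leq g_1\leq9$.

Call \emph{hump} of a function a triple $a<a'<a''$ at which its values are respectively $\leq2$, $\geq4$ and $\leq2$. Call humps \emph{disjoint} if the intervals $]a,a''[$ are. The function $g_1$ has $k$ disjoint humps in $[2,B_1]$. The function $g_{i+1}$ passes from a value $\leq2$ to a value $\geq B_i$ on each of $k$ disjoint subintervals of $[2,B_{i+1}]$. Taking first preimages on each subinterval, we see by induction that $g$ has $k^{n-1}$ disjoint humps in $[2,B_{n-1}]$.

\smallskip
\emph{Step 2: the family.} Write $x=(w,y_1,\dots,y_{n-2},r)$, and set $y_{n-1}:=tr$. Put
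$$
G_0:=(w/\lambda)^k-r^kR_1(y_1),\qquad G_i:=\frac{y_i^k}{R_{i+1}(y_{i+1})}-1\quad(1\leq i\leq n-2),
$$
and let $M:=\{\sum_iG_i^2=\eta^2\}$, with $0<\eta\leq1/2$. The denominators have no real zeros. Clearing them gives a polynomial $F$ of degree at most $16nk$.

On $M$ we have $y_i=(1+G_i)^{1/k}g_{i+1}(y_{i+1})$ for $1\leq i\leq n-2$. The $g_i$ are bounded and Lipschitz. So $y_1,\dots,y_{n-2}$ are bounded on $M$, and for small $\eta$,
\begin{equation}\label{eq:close}
|g_1(y_1)-g(tr)|\leq1/4\quad\mbox{on }M.
\end{equation}
By Sard's theorem we can choose such an $\eta$ with $0$ a regular value of both $F$ and $F(\cdot,0)$. On $M$, the condition $|x|\to\infty$ is equivalent to $|r|\to\infty$, and then, uniformly,
\begin{equation}\label{eq:w}
\frac{w}{\lambda r}=g_1(y_1)+o(1).
\end{equation}

\emph{Step 3: the defect.} Define $e_{n-1}:=1$ and, for $0\leq i\leq n-2$,
$$
e_i:=\frac1k\cdot\frac{y_{i+1}R_{i+1}'(y_{i+1})}{R_{i+1}(y_{i+1})}\cdot e_{i+1}.
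$$
Thus $|e_i|\leq(2/k)^{n-1-i}$. At a point of $T_t$ with $|r|$ large, consider the vector
$$
\xi:=\left(\frac{r^kR_1(y_1)}{(w/\lambda)^k}\,(1+e_0)\,w,\ e_1y_1,\dots,\ e_{n-2}y_{n-2},\ r\right).
$$
For fixed $t$, the derivative of every $G_i$ along $\xi$ vanishes. So $\xi$ is tangent to $T_t$. By \eqref{eq:w},
$$
|\la N,x\ra|\leq|x-\xi|\leq|e_0w|+o(|x|)\leq\big(9\lambda(2/k)^{n-1}+o(1)\big)|x| .
$$
This is the required bound on $\sigma(0)$.

\smallskip
\emph{Step 4: the jump.} Let $O$ be the set of unit vectors $v$ with $v_w>0$ and $5/2<-v_r/(\lambda v_w)<7/2$. It is a wedge of angle at least $\lambda/14$, so $\vol(O)\geq c_n\lambda$.

Fix $v\in O$ and a hump $(a,a',a'')$ of $g$. For $t>0$ the set $T_t\cap\{a\leq tr\leq a''\}$ is compact. It meets $\{tr=a'\}$, as one sees by solving $G_{n-2}=\dots=G_1=0$ and $G_0=\eta$ in turn. On this set, as $t\to0^+$,
$$
\la v,x\ra/r=v_r+\lambda v_wg_1(y_1)+o(1).
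$$
By \eqref{eq:close}, for small $t$ the form $\la v,-\ra$ is negative where $tr\in\{a,a''\}$ and positive where $tr=a'$. Its maximum is therefore a critical point with $a<tr<a''$. We get $k^{n-1}$ critical points tending to infinity, and \eqref{eq:lower} applies.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:beads}]
This time the fibre consists of $k^{n-1}$ parallel tubes whose width oscillates.

Let $\Ch$ be the Chebyshev polynomial of degree $k$. The set $\{|\Ch|\leq1/2\}$ consists of $k$ disjoint compact intervals of $]-1,1[$, each containing a zero, and $|\Ch'|\geq k/2$ on them. At least $k/4$ of these intervals lie in $[-3/4,3/4]$. On $[-5/6,5/6]$ we have $|\Ch'|\leq2k$.

Write $x=(y,r)$ with $y\in\R^{n-1}$, and $\Ch(y):=(\Ch(y_1),\dots,\Ch(y_{n-1}))$. Let $W(z):=\sin(2k\arctan z)$. Then
$$
W(r-1/t)=\frac{\im\,(t+i(tr-1))^{2k}}{(t^2+(tr-1)^2)^k}
$$
is a rational function whose denominator has no real zeros. Let
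$$
M:=\{|\Ch(y)|=\eta\,(2+W(r-1/t))\}.
$$
Squaring and clearing the denominator gives a polynomial of degree at most $10k$. On $M$ we have $0<|\Ch(y)|\leq1/2$. The gradient of the left-hand side has length at least $k/2$, while the $r$-derivative of the right-hand side has modulus at most $2k\eta$. So all values are regular and $|N_r|\leq4\eta$. Since $y$ is bounded on $M$, we get $\sigma(0)\leq4\eta$.

Let $B$ be a product of $n-1$ of the above intervals lying in $[-3/4,3/4]$. Let $z_-<z_+$ be consecutive solutions of $W=-1$ in $[-1,1]$. Then $z_+-z_-\leq2\pi/k$, and $W(z_0)=1$ for some $z_0$ between them. There are at least $(k/4)^n$ choices of $(B,z_-,z_+)$. For $t>0$, each choice gives a compact solid
$$
S:=\{y\in B,\ z_-\leq r-1/t\leq z_+,\ |\Ch(y)|\leq\eta\,(2+W(r-1/t))\}.
$$
Let $v=(v',v_r)$ be a unit vector with $|v_r|<\eta/20$. Let $y^*$ maximize $\la v',-\ra$ on $\{y\in B:|\Ch(y)|\leq\eta\}$, and put $y^{**}:=y^*+(\eta/k)\,v'/|v'|$. Along the segment $[y^*,y^{**}]$ we have $|\Ch|\leq3\eta\leq1/2$. So the segment stays in $B$, and $(y^{**},z_0+1/t)\in S$. At this point $\la v,-\ra$ exceeds its maximum over the two end faces of $S$ by at least
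$$
\frac{\eta|v'|}{k}-\frac{2\pi|v_r|}{k}>0 .
$$
The maximum of $\la v,-\ra$ on $S$ is therefore attained off the end faces, at a critical point of $v$ on $T_t$. We get at least $(k/4)^n$ critical points tending to infinity, and \eqref{eq:lower} applies with $O=\{|v_r|<\eta/20\}$.
\end{proof}

\section{The special case of functions}\label{section:functions}

All the upper bounds above apply to the levels of a function $f$, by taking $F=f(x)-t$. We do not claim that $\Phi$ remains optimal within this smaller class. We end with two polynomial functions which show the limits of the results.

Grandjean asked in \cite{Gra2} whether, for a real polynomial with isolated singularities at infinity, the continuity of $|K|$ at $c$ is equivalent to an inequality $|x|\cdot|\nabla f|\geq C|f-c|^\rho$ with $\rho<1$, for $|x|$ large and $f$ near $c$. This inequality is equivalent to $\sigma(c)=0$ (see \cite[Section 9]{DG1}). The answer is negative. In particular, $J$ admits no positive lower bound in terms of $\sigma$.

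\begin{proposition}\label{prop:converse}
The polynomial $f=x\,(\frac13x^2z^2-xz+1+y^4)$ has isolated singularities at infinity and no real critical point. It satisfies $\sigma(0)=1$ and $J(0)=0$.
\end{proposition}

\begin{proof}
The complex projective curve defined by the leading form $\frac13x^3z^2+xy^4$ is singular only at $[1:0:0]$ and $[0:0:1]$. So the singularities at infinity are isolated. With $u:=xz$,
$$
\nabla f=\big((u-1)^2+y^4,\ 4xy^3,\ x^2(\tfrac23u-1)\big),
$$
which has no real zero. Along the arc $(1/z,0,z)$ we have $f=1/(3z)$ and $\nabla f=(0,0,-1/(3z^2))$. Hence $\sigma(0)=1$, and no exponent $\rho<1$ is possible.

We have $|f|\geq|x|/4$. So $T_0$ is a plane, and $|x|\leq4|t|\leq1$ on $T_t$ when $|t|\leq1/4$. Distinguishing the cases $|u-1|\leq1/4$ and $|u-1|>1/4$, we find on such a level
$$
|\nabla f|\geq\max(y^4,x^2/16)\geq\tfrac12|y|^3|x|^{1/2}.
$$
Thus $|N_y|\leq8|x|^{1/2}\leq16|t|^{1/2}$. The function $\mu_t$ is supported in a band of area $O(|t|^{1/2})$, so $|K|(t)\to0=|K|(0)$.
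\end{proof}

Finally, the exponent in Corollary \ref{cor:holder} can be arbitrarily small, even in the absence of generalized critical values.

\begin{proposition}
For $k\geq1$, the polynomial $f=z\,(1+y^{2k}(x-y^2)^2)$ satisfies $|\nabla f|\geq1$ on $\R^3$ and $|K|(0)=0$. There is $a>0$ such that $|K|(t)\geq a\,t^{1/(k+1)}$ for small $t>0$.
\end{proposition}

\begin{proof}
The first two assertions are clear. The level $T_t$ is the graph of $\phi:=t/(1+w^2)$, where $w:=y^k(x-y^2)$. For $y>0$, put $m:=2y-kwy^{-k-1}$. Then
$$
\phi_y=\frac{2twy^km}{(1+w^2)^2}=-m\,\phi_x .
$$
Let $Y:=(3/t)^{1/(k+1)}$, and let $(w,y)$ range over $[0,1]\times[Y,4Y]$. For small $t$, we have $\phi_y=0$ on $\{w=0\}$ and $\phi_y>2$ on $\{w=1\}$. We also have $m<3Y$ on $\{y=Y\}$ and $m>7Y$ on $\{y=4Y\}$. By the Poincar\'e-Miranda theorem, $(\phi_y,m)$ takes every value in $[1,2]\times[3Y,7Y]$. So the image of $\nabla\phi$ contains a subset of $[-2,2]^2$ of area at least $4/(21Y)$. The Gauss image of $T_t$ therefore has area at least a constant times $1/Y$.
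\end{proof}

\end{document}
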